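\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\tors}{{\rm tors}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Indivisibility of specializations]{Indivisibility of specializations in families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $K$ be a number field and let $A$ be an abelian variety over the
  function field of $\PP^{n}_{K}$. N\'eron proved that the
  Mordell--Weil group of $A$ injects into that of almost every fiber.
  We prove that the cokernel is almost always torsion-free. This solves,
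  for all such families, the indivisibility problem that Silverman
  solved for integral fibers of non-isotrivial elliptic surfaces over $\Q$. When
  $n = 1$ we show that, for each $\varepsilon > 0$, only
  $O(B^{\varepsilon})$ exceptions of height at most $B$ lie outside a
  suitable thin set, although the set of all exceptions need not be thin.
  As an application, we bound the index of the adelic arboreal Galois
  representation uniformly on a set of fibers of density one.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{intro}

Let $K$ be a number field, $U$ a non-empty open subset of $\PP^{n}_{K}$
with $n \geq 1$, and $A \to U$ an abelian scheme of relative dimension
$g \geq 1$. Put $F = K(U)$ and $\Gamma = A(F)$. The group $\Gamma$ is
finitely generated and its elements extend to sections over $U$, so each
$t \in U(K)$ gives a specialization map
\[
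  \sigma_{t} : \Gamma \to A_{t}(K).
\]
N\'eron \cite{Neron} proved that $\sigma_{t}$ is injective for all $t$
outside a thin set. Independent sections therefore tend to stay
independent. Do they also stay indivisible? For example, if a section is
not a non-trivial multiple of another section, is the same true of its value in
$A_{t}(K)$ for most $t$?

To make this precise, let $i(t)$ be the order of the torsion subgroup of
$A_{t}(K)/\sigma_{t}(\Gamma)$. Call $t$ \emph{exceptional} if
$\sigma_{t}$ is not injective or $i(t) > 1$. Thus $t$ is not exceptional
exactly when $\sigma_{t}$ extends to an isomorphism
$\Gamma \oplus \Z^{j} \cong A_{t}(K)$ for some $j \geq 0$. Let $h$ be the absolute
logarithmic height and put $H(t) = \exp([K:\Q] h(t))$. By Schanuel's
theorem, the number of $t \in U(K)$ with $H(t) \leq B$ is asymptotic to a
positive multiple of $B^{n+1}$. Densities will refer to this count.
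A \emph{thin set} is a subset of a finite union of proper closed subsets and
images of sets $X(K)$, where $X$ is irreducible and $X \to \PP^{n}$ is
generically finite of degree at least $2$. By the theorem of Cohen and Serre
\cite[Chapter 13]{Serre}, a thin set has $O(B^{n+1/2} \log B)$ points of
height at most $B$.

For a single prime $\ell$, the $t$ with $\ell \mid i(t)$ form a thin set.
The difficulty is to treat all primes at once. This problem was first studied
by Silverman \cite{Sil85}. He proved that for an elliptic curve over
$\Q(T)$ with non-constant $j$-invariant, $i(t) = 1$ for a set of
integers $t$ of density one. Gupta and Ramsay \cite{GR} continued the study
of families of elliptic curves, and Silverman \cite{Sil99} later treated
families of twists of a fixed abelian variety. For a section of an
elliptic surface and a fixed prime $\ell$, Ingram \cite{Ingram} obtained
bounds on divisibility by powers of $\ell$ that are uniform in $t$. For general
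families of abelian varieties there are strong results on injectivity,
due to Silverman \cite{Sil83} and Masser \cite{Masser89}, but to our
knowledge the indivisibility problem has remained open. Our main result
solves it, with no hypothesis on the dimension, the endomorphisms or the
monodromy of $A$.

\begin{thm}
\label{main}
Let $A \to U$ be as above. Put $\nu = 0$ if $n = 1$ and $\nu = n$ if
$n \geq 2$. For every $\varepsilon > 0$ there are a thin set $Z$ and a
positive integer $m$ with the following properties.
\begin{enumerate}
\item[(a)] The number of exceptional $t \in U(K) \setminus Z$ with
  $H(t) \leq B$ is $O(B^{\nu + \varepsilon})$.
\item[(b)] The number of $t \in U(K)$ with $H(t) \leq B$ and $i(t) > m$
  is $O(B^{\nu + \varepsilon})$.
\end{enumerate}
In particular, there are $O(B^{n+1/2} \log B)$ exceptional points of
height at most $B$, and $\sigma_{t}$ is injective with torsion-free
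cokernel for a set of $t$ of density one.
\end{thm}

The shape of this theorem cannot be improved. Let $f \in K[x]$ be a separable
cubic and consider the classical family of twists $f(T) y^{2} = f(x)$,
with the section $(T,1)$. We show at the end of Section~\ref{proofmain}
that for every thin set $Z$ and every large prime $N$, there are
$\gg B^{2/N^{2}}$ points $t \notin Z$ with $H(t) \leq B$ and
$N \mid i(t)$. Hence the exceptional set need not be thin, and $Z$ and $m$
must depend on $\varepsilon$. The same family shows that the exponent
$\nu$ in (b) is optimal for every $n$.

\begin{rem}
  For non-isotrivial elliptic surfaces over $\PP^{1}$, Lang's conjectural
  lower bound for canonical heights implies that $i(t)$ is bounded for
  all $t$. We do not prove this stronger statement, nor a density
  statement over a base curve of genus one.
\end{rem}

For one-parameter families we can determine the growth of the
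exceptional set. Let $\Gamma_{\rm div}$ be the group of points of
$A(\overline{F})$ that have a positive multiple in $\Gamma$.

\begin{cor}
\label{curve}
Suppose that $n = 1$, and let $E(B)$ be the number of exceptional $t$ with
$H(t) \leq B$. Let $k$ be the least value of $[F(Q):F]$ as $Q$ ranges over
the points of $\Gamma_{\rm div} \setminus \Gamma$ for which $F(Q)$ is a
rational function field over $K$. Then $E(B) \asymp B^{2/k}$ as $B \to \infty$. If there is
no such $Q$, then $E(B) = O(B^{\varepsilon})$ for every $\varepsilon > 0$.
\end{cor}

We also obtain a strengthening of N\'eron's theorem over an arbitrary base.

\begin{cor}
\label{base}
Let $S$ be a smooth irreducible variety of positive dimension over $K$, and let
$\mathcal{A} \to S$ be an abelian scheme. For some $d \geq 1$, there is a Zariski
dense set of closed points $s \in S$ of degree $d$ for which
$\mathcal{A}(K(S)) \to \mathcal{A}_{s}(K(s))$ is injective with
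torsion-free cokernel.
\end{cor}

Divisibility of points is one of the obstructions to large Galois groups in
Kummer theory. Let $\mathcal{T} = \varprojlim A[N](\overline{F}) = \prod_{\ell} \mathcal{T}_{\ell}$ be the adelic
Tate module, and let $P_{1}, \ldots, P_{q}$ be a basis of $\Gamma$ modulo
torsion. The Galois action on the torsion of $A$ and on compatible systems of
division points of the $P_{j}$ gives the adelic arboreal representation
\[
  \omega : \pi_{1}(U) \to \mathcal{T}^{q} \rtimes \Aut(\mathcal{T}).
\]
Let $\Omega$ be its image. A point $t \in U(K)$ gives a map
$\Gal(\overline{K}/K) \to \pi_{1}(U)$, well defined up to conjugacy. Its image
$\Omega_{t} \subseteq \Omega$ is the image of the arboreal representation
attached to $A_{t}$ and the points $\sigma_{t}(P_{j})$. For elliptic curves,
Cerchia and Rouse \cite{CR} and Lombardo and Tronto \cite{LT} bound the
index of such images in terms of the divisibility of the point and the
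Galois action on torsion. In families, the action on torsion is controlled
by a theorem of Zywina \cite{Zywina}, which is the case $q = 0$ of our
last result.

\begin{thm}
\label{arboreal}
There is a constant $C$, depending only on $A \to U$, such that
$[\Omega : \Omega_{t}] \leq C$ for a set of $t \in U(K)$ of density one.
\end{thm}

We prove Theorem~\ref{main} by lifting each exceptional point to a cover of
$U$ defined by a division point. Estimates of Masser show that only a power of
$\log B$ of these covers matter up to height $B$. The plan of
bounding the level and then counting at each level is familiar from the work of Duke
\cite{Duke} and Zywina \cite{Zywina} on Galois images. Here all the covers
can be placed in one projective space, where they satisfy a single height
inequality, while their degrees tend to infinity. The determinant method
then shows that those of large degree have very few points. (Walkowiak
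\cite{Walkowiak} used this method to make Hilbert's irreducibility theorem
effective.) Theorem~\ref{arboreal} follows from Theorem~\ref{main} by
Ribet's method \cite{Ribet}, once the constants in it are made independent
of $t$.

\section{Proof of Theorem~\ref{main}}
\label{proofmain}

A proper closed subset of $\PP^{n}$ has $O(B^{\nu})$ points of height at most
$B$, so we are free to shrink $U$. We may therefore assume that $U$ is the
complement of a reduced hypersurface $Y$, and that a symmetric line bundle
embeds $A$ as a closed subscheme of $U \times \PP^{M_{0}}$. Using the Segre
embedding of $\PP^{n} \times \PP^{M_{0}}$, we view $A$ as a locally closed
subvariety of some $\PP^{M}$. This defines $h(x)$ for
$x \in A(\overline{K})$. Let $\hat{h}$ be the corresponding N\'eron--Tate
height on the fibers, and put $w(t) = 1 + h(t)$. Fix generators
$\gamma_{1}, \ldots, \gamma_{r}$ of $\Gamma$. Constants may depend on all
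of these data, and we assume $B \geq 2$.

We use two known results. In the first, part (a) is the Silverman--Tate
inequality (\cite[Theorem A]{Sil83}; see also \cite[Theorem A.1]{DGH}) and
part (b) is due to Masser \cite{Masser87}.

\begin{lem}
\label{heights}
After shrinking $U$, there are positive constants $c$ and $\kappa$ with the
following properties.
\begin{enumerate}
\item[(a)] If $t \in U(\overline{K})$ and $x \in A_{t}(\overline{K})$, then
  $|\hat{h}(x) - h(x)| \leq c\, w(t)$.
\item[(b)] If $t \in U(K)$, then $|A_{t}(K)_{\tors}| \leq c\, w(t)^{\kappa}$,
  and $\hat{h}(x) \geq c^{-1} w(t)^{-\kappa}$ for every $x \in A_{t}(K)$ of
  infinite order.
\end{enumerate}
\end{lem}

The second is a form of the determinant method of Bombieri--Pila and
Heath-Brown. It is due to Castryck, Cluckers, Dittmann and Nguyen \cite{CCDN}
for $K = \Q$, and to Paredes and Sasyk \cite{PS} in general.

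\begin{lem}
\label{det}
An integral curve of degree $\delta$ in $\PP^{M}_{K}$ has
$O(\delta^{4} B^{2/\delta})$ points $x \in \PP^{M}(K)$ with $H(x) \leq B$.
The implied constant depends only on $K$ and $M$.
\end{lem}

Each $\gamma_{j}$ is a morphism $U \to \PP^{M}$, so
$h(\gamma_{j}(t)) \ll w(t)$. By Lemma~\ref{heights}(a),
\begin{equation}
\label{sections}
  \hat{h}(\gamma_{j}(t)) \ll w(t) \qquad \text{for all } t \in U(\overline{K}).
\end{equation}

\begin{lem}
\label{polylog}
There is a constant $\lambda$ such that $i(t) \ll w(t)^{\lambda}$ for all
$t \in U(K)$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the image of $\Gamma$ in $A_{t}(K)/A_{t}(K)_{\tors}$, let
$\Lambda'$ be its saturation, and let $\rho \leq r$ be their common rank. Then
$i(t) \leq |A_{t}(K)_{\tors}| \cdot [\Lambda' : \Lambda]$. Give both lattices
the Euclidean norm $\hat{h}^{1/2}$. Since $\rho$ of the points $\gamma_{j}(t)$
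are independent, \eqref{sections} and Hadamard's inequality show that
$\Lambda$ has covolume $\ll w(t)^{\rho/2}$. By Lemma~\ref{heights}(b) and
Minkowski's theorem, $\Lambda'$ has covolume $\gg w(t)^{-\kappa\rho/2}$. So we can
take $\lambda = \kappa + r(1+\kappa)/2$.
\end{proof}

For $N \geq 1$ and $\gamma \in \Gamma$, the closed subscheme
$[N]^{-1}(\gamma)$ of $A$ is finite \'etale of degree $N^{2g}$ over $U$. A
\emph{division cover} is a connected component $X$ of such a scheme. It is
smooth and irreducible, and its function field is $F(Q)$, where
$Q \in \Gamma_{\rm div}$ is a point of its geometric generic fiber. Its \emph{degree} is $[F(Q):F]$, and its \emph{order}
is the order of $Q$ in $\Gamma_{\rm div}/\Gamma$. The degree is $1$ if and only
if the order is $1$, and in that case $X$ is a section. We say that $t \in U(K)$ \emph{lifts}
to $X$ if it is the image of a point of $X(K)$.

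Call a division cover of order $N$ \emph{normalized} if
$NQ = \sum a_{j} \gamma_{j}$ for some integers $0 \leq a_{j} < N$. There are at
most $N^{r+2g}$ of these, and each has degree at most $N^{2g}$. Every division
cover can be normalized by translating it by a section. This does not change
its degree, its order, or the set of points that lift to it. If $X$ is
normalized and $x \in X(\overline{K})$ lies over $t$, then
\[
  \hat{h}(x)^{1/2} \leq \sum_{j} \frac{a_{j}}{N}\, \hat{h}(\gamma_{j}(t))^{1/2} \ll w(t)^{1/2}.
\]
By Lemma~\ref{heights}(a), there is a constant $C_{1} \geq 1$, \emph{independent of
$X$}, such that
\begin{equation}
\label{key}
  h(x) \leq C_{1} (1 + h(t)) \qquad \text{for all } x \in X(\overline{K}).
\end{equation}

\begin{lem}
\label{covers}
Let $t \in U(K)$.
\begin{enumerate}
\item[(a)] If $A_{t}(K)/\sigma_{t}(\Gamma)$ has an element of order $N$, then
  $t$ lifts to a division cover of order $N$.
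\item[(b)] If $\sigma_{t}$ is not injective, then $t$ lifts to a division cover
  of order $2$.
\item[(c)] If $t$ lifts to a division cover of order greater than $1$, then $t$
  is exceptional.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x$ represent the element, with $Nx = \sigma_{t}(\gamma)$, and let $X$ be
the component of $[N]^{-1}(\gamma)$ containing $x$. The order $N'$ of $X$ divides
$N$. Multiplication by $N'$ maps $X$ into a section, so
$N'x \in \sigma_{t}(\Gamma)$. Hence $N' = N$.

(b) This is N\'eron's argument. Suppose that $t$ lifts to no cover of order $2$, and
let $\gamma \in \ker \sigma_{t}$. The component of $[2]^{-1}(\gamma)$ through the
origin of $A_{t}$ must be a section $\gamma'$. Then $2\gamma' = \gamma$ and
$\gamma' \in \ker \sigma_{t}$. So $\ker \sigma_{t}$ is $2$-divisible and
finitely generated, hence finite. Since every $A[N]$ is \'etale over $U$, a torsion
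section that meets the zero section is zero. Thus $\ker \sigma_{t} = 0$.

(c) Suppose that $t$ is not exceptional and lifts to a point $x$ on a component $X$ of
$[N]^{-1}(\gamma)$. Since $i(t) = 1$, we have $x = \sigma_{t}(\gamma')$ for some
$\gamma' \in \Gamma$, and $N\gamma' = \gamma$ by injectivity. The section
$\gamma'$ is then a component of $[N]^{-1}(\gamma)$ that meets $X$, so it equals $X$.
\end{proof}

\begin{lem}
\label{finite}
For every $D$, only finitely many normalized division covers have degree at
most $D$.
\end{lem}

\begin{proof}
By N\'eron's theorem we can fix $t_{0} \in U(K)$ with $\sigma_{t_{0}}$ injective. A normalized cover
of degree at most $D$ has a point over $t_{0}$ of degree at most $D$ over $K$. By
\eqref{key} and Northcott's theorem, this point belongs to a fixed finite set. It
is therefore enough to show that two division covers $X \subseteq [N]^{-1}(\gamma)$
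and $X' \subseteq [N']^{-1}(\gamma')$ with a common point $x$ over $t_{0}$ are equal.
We have $\sigma_{t_{0}}(N'\gamma) = NN'x = \sigma_{t_{0}}(N\gamma')$, so
$N'\gamma = N\gamma'$. Hence $X$ and $X'$ are both connected components of
$[NN']^{-1}(N'\gamma)$. As they meet, they coincide.
\end{proof}

\begin{lem}
\label{count}
There is a proper closed subset $Y' \subset \PP^{n}$ with the following
property. If $X$ is a normalized division cover of degree $d$, then the number of
$t \in U(K) \setminus Y'$ with $H(t) \leq B$ that lift to $X$ is
$O(d^{4} B^{\nu + 2C_{1}/d})$. Neither $Y'$ nor the implied constant depends on $X$.
\end{lem}

\begin{proof}
We first choose lines on which all the covers stay connected. Fix an embedding
$K \subset \C$. If $n = 1$, we use the single line $L = \PP^{1}$ and take $Y'$
empty. If $n \geq 2$, fix $o \in U(K)$. The lines through $o$ form a $\PP^{n-1}$,
and those that meet $Y$ in $\deg Y$ distinct points form a non-empty open subset
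$W$. Let $Y'$ be the union of $\{o\}$ and the lines through $o$ that are not in $W$.

For $L \in W(\C)$, the map $\pi_{1}((L \cap U)(\C), o) \to \pi_{1}(U(\C), o)$ is
surjective. We recall the proof of this theorem of Zariski. The space $I$ of
pairs $(L,u)$ with $L \in W(\C)$ and $u \in (L \cap U)(\C)$ is a fiber bundle over
$W(\C)$ with the section $L \mapsto (L,o)$. So $\pi_{1}(I)$ is generated by loops
in one fiber and loops in the section. The projection $I \to U(\C)$ identifies the
complement of the section with a Zariski open subset of $U(\C)$, so it is
surjective on fundamental groups. It contracts the section, and the claim follows.

A point $t \notin Y'$ with $H(t) \leq B$ lies on a line $L \in W(K)$ of height
$O(B)$, and there are $O(B^{n})$ such lines. So for every $n$ there are
$O(B^{\nu})$ lines to consider. It suffices to prove the bound
$O(d^{4} B^{2C_{1}/d})$ on each of them, uniformly in $L$.

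We may assume that $X(K)$ is not empty. Then $X$ is geometrically connected, and so
its restriction $X_{L}$ to $L \cap U$ is a geometrically connected smooth curve. Let
$\delta$ be the degree of the closure of $X_{L}$ in $\PP^{M}$. On the smooth
projective model of $X_{L}$, the pullbacks of $\mathcal{O}(1)$ from $\PP^{M}$ and
from $\PP^{n}$ have degrees $\delta$ and $d$. Their quotient is the pullback of
$\mathcal{O}(1)$ from $\PP^{M_{0}}$, so $\delta \geq d$. By the quasi-equivalence of
heights on a curve \cite[\S B.3]{HS}, the ratio $h(x)/h(t)$ tends to $\delta/d$ as $x$ runs through
points of $X_{L}(\overline{K})$ whose images $t$ have height tending to infinity. Comparing with \eqref{key} gives
\[
  d \leq \delta \leq C_{1} d.
\]
If $x \in X_{L}(K)$ lies over a point $t$ with $H(t) \leq B$, then \eqref{key} also gives
$H(x) \leq (e^{[K:\Q]} B)^{C_{1}}$. By Lemma~\ref{det}, the number of such $x$ is
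\[
  \ll \delta^{4} \big(e^{[K:\Q]} B\big)^{2C_{1}/\delta} \ll d^{4} B^{2C_{1}/d}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $D = 4C_{1}/\varepsilon$. By Lemma~\ref{finite}, there is an integer
$m_{0} \geq 2$ such that every division cover of order greater than $m_{0}$ has degree
greater than $D$. Let $Z$ be the set of $t \in U(K)$ that lift to a normalized
cover of order $N$ with $2 \leq N \leq m_{0}$. There are finitely many such covers,
all of degree at least $2$, so $Z$ is thin. Put $m = m_{0}^{r+2g}$.

Let $\mathcal{E}$ be the set of $t \in U(K)$ for which
$A_{t}(K)/\sigma_{t}(\Gamma)$ has an element of finite order $N > m_{0}$. If
$t \in \mathcal{E}$ and $H(t) \leq B$, then $N \ll (\log B)^{\lambda}$ by
Lemma~\ref{polylog}. By Lemma~\ref{covers}(a), $t$ lifts to a normalized cover of
order $N$, and the degree $d$ of this cover satisfies $D < d \leq N^{2g}$. We apply
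Lemma~\ref{count} to each such cover and add the points of $Y'$. This gives
\[
  |\{ t \in \mathcal{E} : H(t) \leq B \}|
  \ll B^{\nu} + \sum_{N \ll (\log B)^{\lambda}} N^{r+2g} \cdot N^{8g} B^{\nu + \varepsilon/2}
  \ll B^{\nu + \varepsilon}.
\]

Suppose that $t$ is exceptional and $t \notin Z$. Then $\sigma_{t}$ is injective by
Lemma~\ref{covers}(b), so its cokernel has an element of finite order $N > 1$. By
Lemma~\ref{covers}(a) and the definition of $Z$, we have $N > m_{0}$. Thus
$t \in \mathcal{E}$, which proves (a).

The saturation of $\sigma_{t}(\Gamma)$ in $A_{t}(K)$ has rank at most $r$, and its
torsion subgroup has at most $2g$ generators. So the torsion subgroup of the cokernel
has at most $r+2g$ generators. If $t \notin \mathcal{E}$, each of them has order at most
$m_{0}$, and $i(t) \leq m$. This proves (b). The last assertion follows from (a) with
$\varepsilon = 1/2$ and the Cohen--Serre bound.
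\end{proof}

\begin{proof}[Proof of Corollary~\ref{curve}]
Let $X$ be a division cover of degree $d > 1$ with a $K$-point. If $X$ has genus zero,
then it is rational and $X \to U$ is a rational function of degree $d$. In that case
$\asymp B^{2/d}$ points of height at most $B$ lift to $X$, and they are all exceptional
by Lemma~\ref{covers}(c). Taking $d = k$ gives the lower bound. If $X$ has positive
genus, the number of points that lift is at most a power of $\log B$, by the theorems of
Mordell--Weil and Faltings. The set $Z$ constructed above comes from finitely many
division covers. So the upper bounds follow from Theorem~\ref{main}(a), where we take
$\varepsilon = 2/k$ if $k$ exists.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{base}]
After shrinking $S$, there is a finite \'etale map $S \to U$, of degree $d$ say, onto
an open subset of a projective space. Let $A \to U$ be the Weil restriction of
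$\mathcal{A}$, so that $A(F) = \mathcal{A}(K(S))$. For $t$ outside a thin set, the
fiber of $S$ over $t$ is a single closed point $s$ of degree $d$. Then
$A_{t}(K) = \mathcal{A}_{s}(K(s))$, and $\sigma_{t}$ is specialization at $s$. By
Theorem~\ref{main}, the non-exceptional $t$ of this kind have density one. They are
therefore Zariski dense in $U$, and their preimages are Zariski dense in $S$.
\end{proof}

We return to the family $A : f(T) y^{2} = f(x)$ and the section $P = (T,1)$. Let $E_{0}$
be the elliptic curve $y^{2} = f(x)$. Over $F(\sqrt{f(T)}) = K(E_{0})$ we have
$A \cong E_{0}$. This identifies $\Gamma$ with the group
$\End_{K}(E_{0}) \oplus E_{0}(K)[2]$ of odd morphisms $E_{0} \to E_{0}$, and $P$ with the
identity map. In particular, $P \notin N\Gamma$ for every prime $N$. Let $\psi_{N}$ be the rational function of degree
$N^{2}$ for which $x(NR) = \psi_{N}(x(R))$. For $s \in K$, put $R = (s, \sqrt{f(s)})$ and
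$t = \psi_{N}(s)$. The point $R$ has degree at most $2$, so it has infinite order for
all but finitely many $s$. For those $s$, the map $\sigma_{t}$ is evaluation at
$\pm NR$, and it is injective. Moreover, $R$ defines a point of $A_{t}(K)$ whose $N$th
multiple is $\pm \sigma_{t}(P)$. Hence $N \mid i(t)$.

Now let $Z$ be any thin set, and take $N$ larger than the degrees of the covers that define
it. These degrees are prime to $\deg \psi_{N}$, so the covers remain irreducible when
pulled back along $\psi_{N}$. Therefore $\psi_{N}^{-1}(Z)$ is thin, and we obtain
$\gg B^{2/N^{2}}$ points $t \notin Z$ with $H(t) \leq B$ and $N \mid i(t)$. Finally,
pull this family back along a linear projection $\PP^{n} \dashrightarrow \PP^{1}$ with
$n \geq 2$. This does not change $\Gamma$. For every $m$ there is then a hyperplane with $i(t) > m$ on a dense open subset, and
this subset has $\gg B^{n}$ points of height at most $B$.

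\section{Proof of Theorem~\ref{arboreal}}

Let $G$ and $G_{t}$ be the images of $\Omega$ and $\Omega_{t}$ in $\Aut(\mathcal{T})$. We need
the following results. Part (a) is \cite[Theorem 1.1]{Zywina}, part (b) is a theorem of Serre
(see \cite{Wintenberger}), part (c) is due to Masser and W\"ustholz \cite{MW}, and part (d) is
Sah's lemma \cite[p.~212]{Lang}.

\begin{lem}
\label{inputs}
Let $A_{0}$ be an abelian variety over $K$.
\begin{enumerate}
\item[(a)] There are an integer $C_{0}$ and a set $\mathcal{S} \subseteq U(K)$ of density
  one such that $[G : G_{t}] \leq C_{0}$ for all $t \in \mathcal{S}$.
\item[(b)] For some $e_{0} \geq 1$, the adelic Galois image of $A_{0}$ contains the
  $e_{0}$th power of every scalar in $\hat{\Z}^{\times}$.
\item[(c)] For every $b$, the following holds for all primes $\ell$ larger than a bound depending
  only on $A_{0}/K$ and $b$. If $[K_{1} : K] \leq b$, then $A_{0}[\ell]$ is a semisimple
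  $\Gal(\overline{K}/K_{1})$-module with endomorphism ring
  $\End_{K_{1}}(A_{0}) \otimes \Z/\ell\Z$.
\item[(d)] If $z$ is central in a profinite group $\mathcal{G}$, then $z - 1$ annihilates
  $H^{1}(\mathcal{G}, J)$ for every finite continuous $\mathcal{G}$-module $J$.
\end{enumerate}
\end{lem}

Put $\mathcal{R} = \End_{F}(A)$ and $\overline{\mathcal{R}} = \End_{\overline{F}}(A)$. The group $G$ acts on
$\overline{\mathcal{R}}$ by conjugation through a finite quotient $\Delta = G/G^{\circ}$, and
$\overline{\mathcal{R}}^{\Delta} = \mathcal{R}$. We write $A[\ell]$ for $\mathcal{T}/\ell \mathcal{T}$.

\begin{lem}
\label{uniform}
There is a constant $\ell_{0}$ with the following property. If $t \in \mathcal{S}$, if $G_{t}$
surjects onto $\Delta$, and if $\ell > \ell_{0}$, then $A[\ell]$ is a semisimple
$G_{t}$-module, and all of its endomorphisms come from $\mathcal{R}$.
\end{lem}

\begin{proof}
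Fix $t_{0} \in \mathcal{S}$. Since $G_{t_{0}}$ is open in $G$, Faltings' theorem
\cite{Faltings} identifies both $\overline{\mathcal{R}} \otimes \Z_{\ell}$ and
$\End_{\overline{K}}(A_{t_{0}}) \otimes \Z_{\ell}$ with the ring of endomorphisms of
$\mathcal{T}_{\ell}$ that commute with some open subgroup of $G$. The group
$G_{1} = G_{t} \cap G_{t_{0}} \cap G^{\circ}$ has index at most $b = C_{0}^{2} |\Delta|$ in $G$.
It is the Galois image of $A_{t_{0}}$ over an extension $K_{1}/K$ of degree at most $b$,
and all endomorphisms of $A_{t_{0}}$ are defined over $K_{1}$. By Lemma~\ref{inputs}(c), for
$\ell$ larger than a bound independent of $t$, the $G_{1}$-module $A[\ell]$ is semisimple with
endomorphism ring $\overline{\mathcal{R}}/\ell \overline{\mathcal{R}}$.

Assume also that $\ell > b$. Averaging projections over $G_{t}/G_{1}$ shows that $A[\ell]$ is a semisimple
$G_{t}$-module. Its endomorphism ring is $(\overline{\mathcal{R}}/\ell\overline{\mathcal{R}})^{\Delta}$, which
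is the image of $\mathcal{R}$ because $\ell \nmid |\Delta|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arboreal}]
Let $u \in \hat{\Z}^{\times}$ have component $3$ at the prime $2$ and component $2$ at every odd
prime. By Lemma~\ref{inputs}(b) applied to one fiber, $u^{e_{0}} \in G$ for some $e_{0} \geq 1$. Put
$e_{1} = e_{0} \cdot C_{0}!$. Then the scalar $z = u^{e_{1}}$ lies in $G_{t}$ for every
$t \in \mathcal{S}$. Enlarge $\ell_{0}$ so that it exceeds $2^{e_{1}}$ and $|\Gamma_{\tors}|$. The component
$z_{\ell} - 1$ is non-zero for all $\ell$, and is a unit for $\ell > \ell_{0}$.

Let $\Omega^{(\ell)}$ be the image of $\Omega$ in $\mathcal{T}_{\ell}^{q} \rtimes \Aut(\mathcal{T}_{\ell})$. It is a
compact $\ell$-adic Lie group, so $\Omega_{t}$ surjects onto it for all $t$ outside a thin set
\cite[\S 10.6]{Serre}. Consider the $t \in \mathcal{S}$ such that $t$ is not exceptional,
$G_{t}$ surjects onto $\Delta$, and $\Omega_{t}$ surjects onto $\Omega^{(\ell)}$ for every
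$\ell \leq \ell_{0}$. By Theorem~\ref{main} they have density one. Fix such a $t$.

The closed subgroups $V = \Omega \cap \mathcal{T}^{q}$ and $V_{t} = \Omega_{t} \cap \mathcal{T}^{q}$ are the
products of their $\ell$-parts $V_{\ell}$ and $V_{t,\ell}$, and
\begin{equation}
\label{index}
  [\Omega : \Omega_{t}] = [G : G_{t}] \prod_{\ell} [V_{\ell} : V_{t,\ell}].
\end{equation}

Suppose first that $\ell \leq \ell_{0}$. As in \cite{CR}, the scalar bounds the loss at $\ell$.
Choose $(a,z) \in \Omega_{t}$. For any $(v,\tau) \in \Omega_{t}$, the commutator of $(a,z)$ and
$(v,\tau)$ is
\[
  \big( (z-1)v - (\tau - 1)a,\ 1 \big) \in V_{t}.
\]
Given $v_{0} \in V_{\ell}$, we can choose $(v,\tau)$ with image $(v_{0},1)$ in $\Omega^{(\ell)}$.
Taking $\ell$-components gives $(z_{\ell} - 1) v_{0} \in V_{t,\ell}$. Therefore
$[V_{\ell} : V_{t,\ell}] \leq |z_{\ell} - 1|_{\ell}^{-2gq}$.

Suppose now that $\ell > \ell_{0}$. We show that $V_{t,\ell} = V_{\ell}$. Identify $\mathcal{T}^{q}$ with
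$\Hom(\Gamma, \mathcal{T})$ by evaluation at the $P_{j}$. An automorphism $\tau$ that fixes all torsion
points corresponds to the homomorphism $\gamma \mapsto (\tau \beta_{N} - \beta_{N})_{N}$, where
$N \beta_{N} = \gamma$. This homomorphism is $\mathcal{R}$-linear, so
\[
  V_{t,\ell} \subseteq V_{\ell} \subseteq \mathcal{M} := \Hom_{\mathcal{R}}(\Gamma, \mathcal{T}_{\ell}).
\]
Let $\overline{V}$ be the image of $V_{t}$ in $\Hom(\Gamma, A[\ell]) = A[\ell]^{q}$. It is a
$G_{t}$-submodule of $\overline{\mathcal{M}} := \Hom_{\mathcal{R}}(\Gamma, A[\ell])$.

Assume that $\overline{V} \neq \overline{\mathcal{M}}$. By semisimplicity, some $G_{t}$-equivariant map
$\phi : A[\ell]^{q} \to A[\ell]$ vanishes on $\overline{V}$ but not on $\overline{\mathcal{M}}$. By
Lemma~\ref{uniform}, its coordinates come from elements $\phi_{1}, \ldots, \phi_{q}$ of $\mathcal{R}$. Put
$\gamma = \sum \phi_{j} P_{j} \in \Gamma$, so that $\phi(\xi) = \xi(\gamma)$ for all
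$\xi \in \overline{\mathcal{M}}$. The vanishing of $\phi$ on $\overline{V}$ says that the Kummer class of
$\sigma_{t}(\gamma)$ in $H^{1}(K, A_{t}[\ell])$ becomes trivial over the field generated by the
torsion of $A_{t}$. By inflation-restriction, this class comes from $H^{1}(G_{t}, A[\ell])$.
That group is zero by Lemma~\ref{inputs}(d), since $z_{\ell} - 1$ is a unit. Hence
$\sigma_{t}(\gamma) \in \ell A_{t}(K)$. Because $t$ is not exceptional, $\gamma \in \ell \Gamma$.
But then $\phi$ vanishes on $\overline{\mathcal{M}}$, a contradiction.

Thus $\overline{V} = \overline{\mathcal{M}}$. Every $\xi \in \mathcal{M}$ can therefore be written as
$v + \ell \xi'$ with $v \in V_{t,\ell}$ and $\xi' \in \Hom(\Gamma, \mathcal{T}_{\ell})$. Since $\mathcal{T}_{\ell}$ is
torsion-free, $\xi'$ is $\mathcal{R}$-linear. So $\mathcal{M} = V_{t,\ell} + \ell \mathcal{M}$, and Nakayama's lemma gives
$V_{t,\ell} = V_{\ell} = \mathcal{M}$. It now follows from \eqref{index} that
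\[
  [\Omega : \Omega_{t}] \leq C_{0} \prod_{\ell \leq \ell_{0}} |z_{\ell} - 1|_{\ell}^{-2gq},
\]
and the right side does not depend on $t$.
\end{proof}

\end{document}
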